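\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title[A Dulac function for the Lotka-Volterra double center]
{A Dulac function for the quadratic Lotka-Volterra double center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fran\c{c}oise and Gavrilov proved that the distributions $(i,j)$ of limit cycles produced on the finite plane by small quadratic deformations of
\[
\dot x=-y-x^2+y^2,\qquad \dot y=x-2xy
\]
are exactly those with $i+j\le 2$. We give a short elementary proof. An explicit Dulac function splits the equation of the closed orbits into three terms, and the three bifurcation functions are read off from mean values on circles. No focal value and no second order Melnikov function has to be computed.
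\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the quadratic system
\begin{equation}\label{orig}
\left\{\begin{aligned}
\dot x&=-y-x^2+y^2,\\
\dot y&=x-2xy,
\end{aligned}\right.
\end{equation}
that is, $\dot z=\ii z-z^2$ with $z=x+\ii y$. It has two isochronous centers, $(0,0)$ and $(0,1)$. Suppose that a small quadratic deformation has, in a fixed bounded part of the plane, $i$ limit cycles around the first equilibrium and $j$ around the second. Fran\c{c}oise and Gavrilov \cite{FG} proved that \emph{the pair $(i,j)$ occurs if and only if $i+j\le2$.} Our purpose is to give a simpler proof of this result, which is stated precisely as Theorem \ref{main}.

Here is an outline. Taking $\ii-2z$ as the new complex coordinate, we replace (\ref{orig}) once and for all by
\begin{equation}\label{X0}
X_0:\quad \dot z=\tfrac12(z^2+1),\qquad\text{or}\qquad
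\dot x=\tfrac12(x^2-y^2+1),\quad \dot y=xy .
\end{equation}
The first center is now $z=\ii$, the second is $z=-\ii$, and their period annuli are separated by the invariant line $y=0$. In section \ref{sdulac} we put an arbitrary deformation in a normal form $X_\lambda$ with five parameters $a,\kappa,\mu,\alpha,\eps$, and write down a positive function $R$ on the half-plane $y>0$ such that
\[
\dv(RX_\lambda)=(\alpha f_1+\eps f_2+\kappa\mu f_3)\,R .
\]
The functions $f_m$ are explicit and there is no remainder. By Green's formula, closed orbits correspond to zeros of the integral of the right-hand side. The product $\kappa\mu$ is already factored out, so it is enough to evaluate the three integrals for the unperturbed system, whose closed orbits are circles. This gives, in section \ref{sbif}, the functions
\[
1,\qquad h,\qquad \frac{\ln h}{h-1}.
\]
The last one is strictly convex, so a nest contains at most two limit cycles. If it contains two, then $\alpha$ and $\eps$ are negligible with respect to $\kappa$, and the bifurcation function of the other nest is a nonzero constant. This is the argument of section \ref{sdist}, where we also give explicit examples of all the distributions. Section \ref{sinf} is a complement, showing that these examples have no further limit cycles in the whole plane.

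The quadratic perturbations of (\ref{orig}) were studied by Chicone and Jacobs \cite{CJ} and by Iliev \cite{I}, who found the second order bifurcation function and showed that each annulus has cyclicity two. For the first order analysis of both annuli see \cite{GGJ,FY}, and for second order averaging see Li and Llibre \cite{LL}. The distribution $(1,2)$ is listed in \cite{LL}, but by \cite{FG} it cannot occur in a fixed bounded region. The restriction to such a region is necessary: Mar\'{\i}n and Villadelprat \cite[Theorem C]{MV} showed that three limit cycles can bifurcate simultaneously from the two unbounded polycycles of (\ref{orig}).

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{FG}. It determines the Bautin ideals of both centers, computes the second Melnikov functions as iterated integrals, reduces the problem to analytic arcs in the parameter space, and describes the exceptional divisor of the blow-up of the product of the two ideals. We use none of these steps, although they guided us. The coefficients $\alpha,\eps,\kappa\mu$ play the role of the generators of the Bautin ideal in \cite{FG}, and our comparison of the two nests is an elementary counterpart of the description of the divisor.

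Several other ingredients are borrowed. The use of Green's formula is that of Bendixson and Dulac. The division of the displacement function by the center conditions goes back to Bautin, see \cite{R}, and was carried out near Lotka-Volterra systems by \.Zo{\l}\k{a}dek \cite{Z}. Our normal form is a reparameterization of a standard unfolding of reversible systems, compare \cite{MV}. The linearizing coordinate was used for the first order function in \cite{GGJ}. What we add is the identity of Theorem \ref{thdulac}, which makes a second order computation unnecessary.

\section{The normal form and the Dulac function}\label{sdulac}
Put $N=a+(a-1)y$ and consider the family
\begin{equation}\label{nf}
X_\lambda:\left\{\begin{aligned}
\dot x&=ax^2+(\kappa x+y+1)N+\alpha x+\mu y,\\
\dot y&=xy+\eps,
\end{aligned}\right.
\end{equation}
where $\lambda=(a-\frac12,\kappa,\mu,\alpha,\eps)\in\R^5$ is small. For $\lambda=0$ this is (\ref{X0}). On the half-plane $\Pi=\{y>0\}$ define
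\[
\xi=\frac{x}{y+1},\qquad q=\xi^2+\kappa\xi+1,\qquad
R=y^{-2a-1}\exp\Big(-\int_0^\xi\frac{\kappa\,d\tau}{\tau^2+\kappa\tau+1}\Big).
\]
For $|\kappa|<2$ the functions $q$ and $R$ are positive and analytic in $(x,y,\lambda)$.

\begin{theorem}\label{thdulac}
On $\Pi$ we have
\begin{equation}\label{identity}
\dv(RX_\lambda)=(\alpha f_1+\eps f_2+\kappa\mu f_3)\,R,
\end{equation}
where
\[
f_1=1-\frac{\kappa\xi}{q},\qquad
f_2=-\frac{2a+1}{y}+\frac{\kappa\xi}{(y+1)q},\qquad
f_3=-\frac{y}{(y+1)q}.
\]
\end{theorem}

The function $R$ is chosen to be an integrating factor of two families at once. These are the reversible systems $\alpha=\eps=\kappa=0$, and the Lotka-Volterra systems $\alpha=\eps=\mu=0$, whose invariant lines are $y=0$ and the two complex lines $q=0$.

\begin{proof}[Proof of Theorem \ref{thdulac}]
We have $\dot\xi=(\dot x-\xi\dot y)/(y+1)$ and $a(y+1)-y=N$, so
\[
\dot\xi=Nq+\alpha\xi+\frac{\mu y-\eps\xi}{y+1}.
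\]
Therefore
\begin{align*}
\dot R/R&=-(2a+1)\Big(x+\frac{\eps}{y}\Big)-\kappa N
-\frac{\kappa}{q}\Big(\alpha\xi+\frac{\mu y-\eps\xi}{y+1}\Big),\\
\dv X_\lambda&=(2a+1)x+\kappa N+\alpha .
\end{align*}
The sum of these two lines is $\dv(RX_\lambda)/R$.
\end{proof}

\begin{lemma}\label{lnf}
Every quadratic vector field $X$ close to $X_0$ is brought to the form (\ref{nf}) by an affine change of coordinates and a constant rescaling of time. As $X\to X_0$, these changes tend to the identity and $\lambda\to0$.
\end{lemma}
\begin{proof}
Let $(P_2,Q_2)$ be the homogeneous quadratic part of $X$. If $y-\sigma x$ is taken as the new $y$, the coefficient of $x^2$ in $\dot y$ becomes $Q_2(1,\sigma)-\sigma P_2(1,\sigma)$. For $X_0$ this is $\sigma(1+\sigma^2)/2$, which has a simple root at $0$. Hence a small $\sigma$ removes the term $x^2$ from $\dot y$. The coefficient of $xy$ is close to $1$, so a small translation of $y$ removes the term $x$. Now $\dot y=yl+\eps$, where the affine function $l$ is close to $x$. Taking $l$ as the new $x$, we get
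\[
\dot x=ax^2+(b_0+b_1y)x+e_0+e_1y+e_2y^2,\qquad \dot y=xy+\eps .
\]
The substitution of $(\beta x,\gamma y,t/\beta)$ for $(x,y,t)$ preserves this form and the value of $a$, and replaces $e_0,e_2$ by $e_0/\beta^2$, $e_2\gamma^2/\beta^2$. With $\beta,\gamma$ close to $1$ we obtain $e_0=a$ and $e_2=a-1$. This is (\ref{nf}), with $\kappa,\alpha,\mu$ defined by
\begin{equation}\label{coef}
b_1=(a-1)\kappa,\qquad b_0=\alpha+a\kappa,\qquad e_1=\mu+2a-1 .
\end{equation}
All the changes depend continuously on $X$ and are trivial for $X_0$.
\end{proof}

The reflection $y\mapsto-y$ changes the signs of $b_1,e_1,\eps$. It therefore takes $X_\lambda$ to another member $X_{\lambda^*}$ of the family, and $\lambda^*\to0$ as $\lambda\to0$. Let $v=(v_1,v_2,v_3)$ be the vector of coefficients in (\ref{identity}). By (\ref{coef}),
\begin{equation}\label{v}
\begin{aligned}
v(\lambda)&=(\alpha,\ \eps,\ \kappa\mu),\\
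v(\lambda^*)&=\big(\alpha+2a\kappa,\ -\eps,\ \kappa(\mu+4a-2)\big).
\end{aligned}
\end{equation}
The first vector governs the upper nest of $X_\lambda$, and the second the lower nest.

\section{The bifurcation functions}\label{sbif}
\subsection{Computation by mean values}
The coordinate
\[
\zeta=\frac{z-\ii}{z+\ii}=\rho e^{\ii\varphi}
\]
maps $\Pi$ onto the unit disc and transforms $X_0$ into $\dot\zeta=\ii\zeta$. Thus
\[
H=\frac{1}{1-\rho^2}=\frac{x^2+(y+1)^2}{4y}\ge1
\]
is a first integral of $X_0$. From $z=\ii(1+\zeta)/(1-\zeta)$ we get
\begin{equation}\label{poisson}
y=\frac{1-\rho^2}{|1-\zeta|^2},\qquad \frac{dx\,dy}{y^2}=2\,dH\,d\varphi .
\end{equation}
For $c\in\R^3$ and $h\ge1$ define the \emph{bifurcation function}
\[
M_c(h)=c_1-2c_2h-\frac{c_3}{2}L(h),\qquad
L(h)=\frac{\ln h}{h-1}=\int_0^1\frac{d\tau}{1+\tau(h-1)} .
\]

\begin{lemma}\label{lmean}
For $\lambda=0$,
\[
\iint_{H\le h}(c_1f_1+c_2f_2+c_3f_3)R\,dx\,dy=4\pi(h-1)M_c(h),
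\]
where the integral is taken in $\Pi$.
\end{lemma}
\begin{proof}
For $\lambda=0$ we have $R=y^{-2}$ and
\[
f_1=1,\qquad f_2=-\frac2y,\qquad f_3=-\frac{y+1}{4H}.
\]
By (\ref{poisson}), $y$ is the Poisson kernel, so its mean value in $\varphi$ is $1$. The mean value of $1/y$ is $(1+\rho^2)/(1-\rho^2)=2H-1$. Hence the mean values of $f_1,f_2,f_3$ are $1$, $-2(2H-1)$ and $-1/(2H)$. It remains to integrate them against $4\pi\,dH$ from $1$ to $h$.
\end{proof}

For $c\ne0$ let $n(c)$ be the number of zeros of $M_c$ on $[1,\infty)$, counted with multiplicity. The integral formula for $L$ shows that $L>0$, $L'<0$ and $L''>0$. By Rolle's theorem,
\begin{equation}\label{zeros}
n(c)\le2,\qquad\text{and}\qquad n(c)\le1\ \text{ if } c_3=0 .
\end{equation}

\subsection{Zeros and limit cycles}
\begin{proposition}\label{pcount}
Let $K\subset\R^2$ be compact, let $\lambda_k\to0$, and let $n_k$ be the number of limit cycles of $X_{\lambda_k}$ contained in $K\cap\Pi$. The following holds for all large $k$.
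\begin{enumerate}
\item[(a)] Every closed orbit contained in $K$ is disjoint from the line $y=0$, and surrounds the equilibrium near $\ii$ or the one near $-\ii$.
\item[(b)] If $v(\lambda_k)=0$, then $n_k=0$.
\item[(c)] If $v(\lambda_k)/\delta_k\to c\neq0$ for some real numbers $\delta_k\ne0$, then $n_k\le n(c)$. Equality holds if each zero $h\in[1,\infty)$ of $M_c$ is simple, is greater than $1$, and has its circle $\{H=h\}$ in the interior of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
On the line $y=0$ the field $X_0$ is $\dot x=(1+x^2)/2$, so every point of this line leaves $K$ in finite time. By continuity of the flow and compactness, there is $\eta>0$ such that for small $\lambda$ the closed orbits contained in $K$ avoid the strip $|y|<\eta$. By reflection it is enough to consider those in $K\cap\{y\ge\eta\}$.

Let $p_\lambda$ be the equilibrium of $X_\lambda$ near $\ii$, which is analytic in $\lambda$. We now use the coordinate $\zeta=(z-p_\lambda)/(z-\bar p_\lambda)=\rho e^{\ii\varphi}$ on $\Pi$, and allow negative $\rho$. Fix $\rho_0<1$ such that $K\cap\{y\ge\eta\}$ lies in $|\zeta|<\rho_0$ for all small $\lambda$. Since $X_\lambda$ vanishes at $\zeta=0$, the function
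\[
\dot\zeta/\zeta=\dot\rho/\rho+\ii\dot\varphi
\]
is analytic in $(\rho,\varphi,\lambda)$, also at $\rho=0$. It equals $\ii$ for $\lambda=0$. So for small $\lambda$ we have $\dot\varphi>0$ on a fixed neighborhood of $|\rho|\le\rho_0$, and the orbit starting at $\zeta=s\in[-\rho_0,\rho_0]$ is given for $0\le\varphi\le2\pi$ by an analytic function
\[
\rho=r(\varphi,s,\lambda),\qquad r(\varphi,0,\lambda)=0,\quad r(\varphi,s,0)=s .
\]
A closed orbit in $|\zeta|<\rho_0$ thus surrounds $p_\lambda$, which proves (a). It closes after one turn, because $r(2\pi,s,\lambda)$ is increasing in $s$. Hence it meets the real $\zeta$-axis twice, at one positive and one negative value of $s$.

For $s\neq0$ let $\Omega(s,\lambda)\subset\Pi$ be the region
\[
\zeta=\tau\, r(\varphi,s,\lambda)e^{\ii\varphi},\qquad 0\le\tau\le1,\quad 0\le\varphi\le2\pi,
\]
and put
\[
I_m(s,\lambda)=\frac1{s^2}\iint_{\Omega(s,\lambda)}f_mR\,dx\,dy,\qquad m=1,2,3 .
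\]
The area element of the $\zeta$-plane is $r^2\tau\,d\tau\,d\varphi$, and $r/s$ is analytic. So $I_m$ is analytic in $(s,\lambda)$, including at $s=0$. The boundary of $\Omega(s,\lambda)$ consists of an arc of orbit and of the segment from $s$ to $r(2\pi,s,\lambda)$, which is transversal to $X_\lambda$. The flux of $RX_\lambda$ through the boundary therefore vanishes if and only if this segment is a point. By Green's formula and (\ref{identity}), \emph{the orbit through $s\ne0$ is closed if and only if}
\[
F(s,\lambda):=\sum_{m=1}^3v_m(\lambda)I_m(s,\lambda)=0 .
\]
If $v(\lambda)=0$, all these orbits are closed and none is isolated. This proves (b).

In case (c), the functions $F(s,\lambda_k)/\delta_k$ converge on $[-\rho_0,\rho_0]$, uniformly with all their derivatives, to $\sum c_mI_m(s,0)$. By Lemma \ref{lmean} this limit equals
\[
4\pi hM_c(h),\qquad h=\frac{1}{1-s^2}.
\]
It has $2n(c)$ zeros on $(-1,1)$, counted with multiplicity. Indeed, a zero $h>1$ of $M_c$ gives two zeros $\pm s$ of the same multiplicity, and a zero $h=1$ gives the zero $s=0$ with twice the multiplicity. By Rolle's theorem, $F(\cdot,\lambda_k)$ has at most $2n(c)$ zeros on $[-\rho_0,\rho_0]$ for large $k$. Each closed orbit accounts for two of them, so $n_k\le n(c)$. This count includes the limit cycles which shrink to the center.

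Finally, let $h>1$ be a simple zero of $M_c$. We may assume that $\rho_0>s_0=\sqrt{1-1/h}$. The limit function changes sign at $s_0$, so $F(\cdot,\lambda_k)$ has a zero tending to $s_0$. It is isolated, and gives a limit cycle tending to the circle $\{H=h\}$. This proves the case of equality.
\end{proof}

\section{Distributions of limit cycles}\label{sdist}
As in \cite{FG}, limit cycles which escape to infinity as the deformation tends to zero are not counted.

\begin{definition}\label{dadm}
A distribution $(i,j)$ is admissible if there is a sequence of quadratic vector fields tending to $X_0$ with the following property. In every sufficiently large disc centered at the origin, all but finitely many of these fields have exactly $i$ limit cycles around the equilibrium near the first center, and exactly $j$ around the equilibrium near the second.
\end{definition}

\begin{theorem}[Fran\c{c}oise--Gavrilov]\label{main}
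For every compact set $K\subset\R^2$, a quadratic vector field sufficiently close to $X_0$ has at most two limit cycles contained in $K$. The admissible distributions are exactly the pairs $(i,j)$ with $i+j\le2$.
\end{theorem}
\begin{proof}
Suppose that there are quadratic fields tending to $X_0$, each with at least three limit cycles in $K$. By Lemma \ref{lnf}, after enlarging $K$, we may assume that they are $X_{\lambda_k}$ with $\lambda_k\to0$. By Proposition \ref{pcount}(a), after passing to a subsequence and reflecting if necessary, at least two of the cycles lie in $\Pi$. Then $v(\lambda_k)\ne0$ by (b), and we may assume that $v(\lambda_k)/\|v(\lambda_k)\|\to c$. By (c) and (\ref{zeros}), exactly two of the cycles lie in $\Pi$, and $c_3\ne0$. The latter means that $\kappa_k\mu_k\ne0$ and
\[
|\alpha_k|+|\eps_k|=O(|\kappa_k\mu_k|)=o(|\kappa_k|).
\]
Now (\ref{v}) gives $v(\lambda_k^*)/\kappa_k\to(1,0,0)$. The corresponding bifurcation function is the constant $1$, so by (c) no limit cycle in $K$ lies in the lower half-plane. This contradiction proves the bound.

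To realize the distributions we take $a=\frac12$ and let $\delta\to0^+$. For $i,j\in\{0,1\}$ put
\begin{equation}\label{ex1}
\kappa=-2(i+j+1)\delta,\qquad \mu=0,\qquad \alpha=(2i+1)\delta,\qquad \eps=\delta .
\end{equation}
Then $v(\lambda)/\delta=(2i+1,1,0)$ and $v(\lambda^*)/\delta=-(2j+1,1,0)$. The two bifurcation functions are $2i+1-2h$ and $2h-2j-1$. They have respectively $i$ and $j$ zeros on $[1,\infty)$, simple and located at $h=\frac32$. By Proposition \ref{pcount}(c) the distribution is $(i,j)$.

Next, let $A-Bh$ be the affine function which agrees with $L$ at $h=2$ and $h=3$. Since $L$ is positive and decreasing, $A,B>0$. Put
\begin{equation}\label{ex2}
\kappa=\delta,\qquad \mu=2\delta,\qquad \alpha=A\delta^2,\qquad \eps=\tfrac12B\delta^2 .
\end{equation}
Then $v(\lambda)/\delta^2=(A,B/2,2)$, with bifurcation function $A-Bh-L(h)$. By (\ref{zeros}) its zeros $2$ and $3$ are simple, and there are no others. Since $v(\lambda^*)/\delta\to(1,0,0)$, the distribution is $(2,0)$. Its reflection is $(0,2)$.
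\end{proof}

\section{The examples near infinity}\label{sinf}
Definition \ref{dadm} has a stricter variant, in which the fields must have exactly $i$ and $j$ limit cycles in the whole plane, all contained in a fixed disc. The next proposition shows that Theorem \ref{main} holds for this variant too. Its proof uses one classical fact: \emph{the interior of a closed orbit of a quadratic vector field is convex}, see \cite{C}.

\begin{proposition}
For small $\delta>0$, all closed orbits of the fields (\ref{ex1}) and (\ref{ex2}) lie in a disc independent of $\delta$.
\end{proposition}
\begin{proof}
On the line $y=0$ we have $\dot y=\eps\ne0$, so no closed orbit meets it. As $a=\frac12$,
\begin{equation}\label{simple}
\dv(y^{-2}X_\lambda)=y^{-2}\Big(\alpha+\frac{\kappa}{2}(1-y)-\frac{2\eps}{y}\Big).
\end{equation}
For (\ref{ex2}) this is positive on $y<0$, which excludes closed orbits there. In the remaining cases, after a reflection if necessary, we have a closed orbit in $\Pi$ and parameters such that
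\[
|\alpha|+|\kappa\mu|=O(|\eps|),\qquad 0<|\eps|=O(|\kappa|).
\]

Let $\Omega$ be the interior of the orbit and $J_m=\iint_\Omega y^{-m}dx\,dy$. The integrals of (\ref{identity}) and (\ref{simple}) over $\Omega$ vanish. For $|\kappa|\le1$ we have $q\ge(1+\xi^2)/2$, so $\ln(y^2R)$, $f_1$, $f_2+2/y$ and $f_3$ are uniformly bounded on $\Pi$. Hence (\ref{identity}) gives $J_3=O(J_2)$, and then (\ref{simple}) gives $J_1=O(J_2)$. Thus $J_1+J_3\le CJ_2$, with a constant $C\ge2$ independent of $\delta$ and of the orbit. If $\ell(y)$ is the width of $\Omega$ at height $y$, this reads
\begin{equation}\label{width}
\int_0^\infty\Big(y+\frac1y-C\Big)\frac{\ell(y)}{y^2}\,dy\le0 .
\end{equation}

Suppose that such orbits reach arbitrarily far along a sequence $\delta\to0$. The quadratic part $z^2/2$ of $X_0$ vanishes only at $0$, so no equilibrium comes from infinity, and the orbits surround $p_\lambda$. As in the proof of Proposition \ref{pcount}, a closed orbit which meets a given disc $\{H\le h\}\subset\Pi$ closes after one turn and stays near this disc. Therefore $\Omega$ eventually contains any such disc. In particular, for any fixed $T>2C$, the function $\ell$ is eventually positive on $[1/C,2T]$. It is concave there because $\Omega$ is convex. Consequently
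\[
\ell\le2C\ell(1)\ \text{ on }[1/C,C],\qquad \ell\ge\tfrac12\ell(1)\ \text{ on }[1,T].
\]
The integrand of (\ref{width}) can be negative only on $[1/C,C]$, and this interval contributes at least $-2C^3\ell(1)$. The interval $[2C,T]$ contributes at least $\frac14\ell(1)\ln\frac{T}{2C}$. For large $T$ this contradicts (\ref{width}).
\end{proof}

\section{Conclusion and Perspectives}
Each center of (\ref{orig}) lies on two families of centers, the reversible one and the Lotka-Volterra one, and for this reason the first Melnikov function does not determine its cyclicity. A Dulac function which is an integrating factor on both families displays the missing term $\kappa\mu$ before any integration is done. The identity (\ref{identity}) holds for every $a$, so it may be of use for other reversible Lotka-Volterra systems with a pair of complex invariant lines. Their ovals are not circles, and Lemma \ref{lmean} would have to be replaced. We have not bounded the number of limit cycles which come from infinity under a general deformation of (\ref{orig}); a lower bound is given in \cite{MV}.

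\begin{thebibliography}{99}
\bibitem{CJ} C. Chicone and M. Jacobs, \emph{Bifurcation of limit cycles from quadratic isochrones}, J. Differential Equations 91 (1991), 268--326.

\bibitem{C} W. A. Coppel, \emph{A survey of quadratic systems}, J. Differential Equations 2 (1966), 293--304.

\bibitem{FG} J.-P. Fran\c{c}oise and L. Gavrilov, \emph{Perturbation theory of the quadratic Lotka-Volterra double center}, Commun. Contemp. Math. 24 (2022), no. 5, 2150064; arXiv:2011.08316.

\bibitem{FY} J.-P. Fran\c{c}oise and P. Yang, \emph{Quadratic double centers and their perturbations}, J. Differential Equations 271 (2021), 563--593.

\bibitem{GGJ} A. Garijo, A. Gasull and X. Jarque, \emph{Simultaneous bifurcation of limit cycles from two nests of periodic orbits}, J. Math. Anal. Appl. 341 (2008), 813--824.

\bibitem{I} I. D. Iliev, \emph{Perturbations of quadratic centers}, Bull. Sci. Math. 122 (1998), 107--161.

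\bibitem{LL} C. Li and J. Llibre, \emph{Quadratic perturbations of a quadratic reversible Lotka-Volterra system}, Qual. Theory Dyn. Syst. 9 (2010), 235--249.

\bibitem{MV} D. Mar\'{\i}n and J. Villadelprat, \emph{The cyclicity of hyperbolic hemicycles}, J. Differential Equations 433 (2025), 113281; arXiv:2501.16924.

\bibitem{R} R. Roussarie, \emph{Bifurcation of Planar Vector Fields and Hilbert's Sixteenth Problem}, Progress in Mathematics 164, Birkh\"auser, Basel, 1998.

\bibitem{Z} H. \.Zo{\l}\k{a}dek, \emph{Quadratic systems with center and their perturbations}, J. Differential Equations 109 (1994), 223--273.
\end{thebibliography}

\end{document}
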